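# Lower bounds on the thermalization time of quenched spinor condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact quantum dynamics of a two-dimensional spin-one Bose gas quenched from the polar to the ferromagnetic phase. With $\rho=n_0\xi_s^2$ atoms per square spin healing length, Bogoliubov theory predicts that the gas magnetizes in a time $\ln\rho$. We prove that thermalization takes at least a power of $\rho$. The proof bounds the entanglement entropy of every set of modes by a linear function of time whose slope is small compared with the equilibrium entropy. With the ultraviolet cutoff moderately above the thermal momentum, the thermalization time is at least $\rho^{1/4-o(1)}$ uniformly in the size of the system. In a box of fixed size it is at least $\rho^{1/2-o(1)}$, which is the Landau damping scale. No classical-field or kinetic approximation is made.

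## I. Introduction

Ultracold atoms are so well isolated that one can watch a closed many-body system approach equilibrium. A basic question is how long the approach takes. After a quench through a phase transition it has two parts, since the system must order locally and must also turn the released energy into heat.

The ferromagnetic spin-one gas is a standard example. Sadler *et al.* [1] lowered the quadratic Zeeman energy of a polar $^{87}$Rb condensate below its critical value $q_0$ and saw magnetic domains form. Barnett, Polkovnikov and Vengalattore (BPV) [2] followed this quench to long times. In units of $\hbar/q_0$, the magnetization saturates at $t\simeq\ln\rho$. In their truncated Wigner simulations the spin correlations then stayed far from thermal. They proposed a Landau damping time, which scales as $\rho^{1/2}$, as a lower estimate of the thermalization time. Later simulations [3] resolved a stage of vortex annihilation followed by slower transport of energy to short wavelengths. Experiments on elongated clouds have seen a long nonthermal regime and eventual thermalization [4].

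This theory rests on classical fields and golden-rule estimates, and we know of no proof for the quantum dynamics. Rigorous prethermalization theorems [5] rely on a gap or a large frequency, whereas this gas is gapless. General mean-field error bounds [6] grow exponentially and expire at logarithmic times. Linear entropy growth has been established for quadratic Hamiltonians [7] and studied with Gaussian trajectories [8].

The closest exact result is that of Carusotto, Castin and Dalibard [9]. They write the state of $N$ bosons with pair potential $V$ as an average of condensates whose weight grows at most as $e^{NV(0)t}$. Related superpositions underlie recent simulation algorithms [10]. For contact interactions, however, $NV(0)$ is proportional to the number of modes below the cutoff. Such a bound still allows thermalization within a time $\ln\rho$.

Here we reduce this rate by dressing the condensates with the atom pairs that they emit, and by applying a maximum principle to the dressed states. We find that the entropy stays far below its thermal value for a time that grows as a power of $\rho$. This turns the slow thermalization reported by BPV into a theorem, and in a fixed box it establishes their proposed time scale as a lower bound, up to a factor $\rho^{o(1)}$.

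## II. The Hamiltonian and the Entropy Bounds

We set $\hbar=q_0=\xi_s=1$, where $q_0=2|c_2|n_0$ and $\xi_s^2=\hbar^2/mq_0$. The gas fills a periodic square of side $L\ge1$ and has $N=\rho L^2$ atoms. As in [2], the contact interaction is regularized on a grid, of spacing $\ell=\xi_s/K$ with $K\ge2$. Momenta lie in $(-\pi K,\pi K]^2$, the symbol $\int$ means $K^{-2}\sum_x$, and $[\psi_m(x),\psi_n^\dagger(x')]=K^2\delta_{xx'}\delta_{mn}$. After the quench,

$$H=\int\psi^\dagger h\psi+\frac1{2\rho}\int(\psi^\dagger\otimes\psi^\dagger)\cdot G\,(\psi\otimes\psi),\tag{1}$$

$$h=1+\frac{k^2}2+qf_z^2,\qquad G=\frac{c_0}{2|c_2|}-\frac12\sum_a f_a\otimes f_a .$$

Here $f_a$ are the spin-one matrices, $0\le q<1$ and $c_0>-c_2>0$. The 1 in $h$ only shifts the energy by $N$. Both $h$ and $G$ are real and symmetric, with $1\le h\le CK^2$ and $G>0$. Positive constants $C,c$ depend only on $q$ and $c_0/c_2$. We call the first term of (1) $H_0$.

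The state is $\Psi_t=e^{-itH}\Psi_0$, where $\Psi_0$ has all atoms at $k=0$, $m=0$. Its mean energy satisfies $N\le E_i\le CN$. The vector $(H-E_i)\Psi_0$ is a sum of $O(K^2L^2)$ orthogonal pair excitations of bounded norm. For $K^2\le\rho$, Chebyshev's inequality therefore gives

$$\|\mathbb 1(H>2E_i)\Psi_t\|\le CN^{-1/2}.\tag{2}$$

The bounds involve the two-atom density of states. Let $D\ge1$ be the least number such that, at each total momentum modulo the reciprocal lattice, at most $DL^2$ pairs $(k,k')$ have $(k^2+k'^2)/2$ in any unit interval. Appendix B shows that

$$D\le C\ \text{ if }L\ge K,\qquad D\le C_\epsilon K^\epsilon\ \text{ for all }L\text{ and }\epsilon>0.\tag{3}$$

We assume that $n_0\ell^2=\rho/K^2\ge C_0D$ with a large constant $C_0$. This is our version of the condition $n_0\ell^2\gg1$ used in [2].

Let $A$ be any subspace of one-atom states, such as a spatial region, a set of momenta or a Zeeman component. Let $S_A(t)$ be the entanglement entropy of these modes with all the others.

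**Theorem 1.** For every $L$, every $A$ and every $t\ge0$,

$$S_A(t)\le C\left[DKL^2(1+t)+\ln N\right].\tag{4}$$

**Theorem 2.** Fix $L$ and $0<\epsilon<1/10$. Let $\rho$ be sufficiently large, let $K\le\rho^{3/10}$, and put $\Lambda=\rho^\epsilon(1+K^2/\sqrt\rho)$. For every $A$,

$$S_A(t)\le C\Lambda(1+t)\qquad\text{whenever}\qquad\Lambda(1+t)\le\rho^{1-\epsilon}/K^2.\tag{5}$$

Both theorems follow from one type of inequality. For an $N$-atom vector $\chi$, let $\|\chi\|_*$ be its largest absolute overlap with a normalized coherent state. We will show that, for all $\chi$,

$$|\langle\chi|\Psi_t\rangle|\le e^{B}\|\chi\|_*+CN^{-1/2}\|\chi\|,\tag{6}$$

with $B$ of the order of the right side of (4) or (5). This is the dual way of saying that $\Psi_t$ is close to a superposition of coherent states of total weight $e^B$. The same duality is used for stabilizer states in [11].

To pass from (6) to the entropy, let $\chi$ be the part of $\Psi_t$ with Schmidt coefficients at most $\tau=e^{-B}/N$. It has $N$ atoms, because the reduced state commutes with the atom number in $A$. Coherent states factorize across every division of modes, so $\|\chi\|_*\le\tau$. With $p=\|\chi\|^2$, Eq. (6) gives $p\le1/N+C\sqrt{p/N}$, and hence $p\le C/N$.

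At most $\tau^{-2}$ Schmidt coefficients exceed $\tau$. There are at most $2^{4N}$ in all, since the number of modes is below $3N$. Therefore

$$S_A\le\ln2+2\ln(1/\tau)+4Np\ln2\le2B+2\ln N+C.$$

## III. Theory of a Short Time Step

We identify two-atom wave functions with symmetric operators on the one-atom space. Their operator, Hilbert–Schmidt and trace norms are $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$. The free two-atom Hamiltonian is $h_2\Gamma=h\Gamma+\Gamma h$. A bar denotes complex conjugation, and $\|\cdot\|_p$ is the $L^p$ norm of a function.

For a spinor field $u$ and a symmetric $\Phi$ with $\|\Phi\|_{\rm op}\le1/2$, define the pair-dressed condensate [12]

$$|u,\Phi\rangle=e^{\sqrt\rho\int(u\cdot\psi^\dagger-\bar u\cdot\psi)}\,e^{\frac12\psi^\dagger\Phi\psi^\dagger}|0\rangle .\tag{7}$$

Its $N$-atom component is bounded by a polynomial in $\|u\|_2$ times $e^{-\rho\|u\|_2^2/4}$, uniformly in $\Phi$. Maxima of overlaps over $u$ are therefore attained.

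Let $z=\psi^\dagger-\sqrt\rho\,\bar u$ and $z(v)=\int v\cdot z$. These operators commute with each other. Normal ordering a displacement gives, up to a phase,

$$|u+\delta/\sqrt\rho,\Phi\rangle=e^{-\frac12\|\delta\|_2^2+\frac12\bar\delta\Phi\bar\delta}\,e^{z(\delta-\Phi\bar\delta)}|u,\Phi\rangle .\tag{8}$$

**Moments near a maximum.** Write $\langle\!\langle Y\rangle\!\rangle=\langle\chi|Y|u,\Phi\rangle/\langle\chi|u,\Phi\rangle$. Suppose that

$$|\langle\chi|u',\Phi\rangle|\le2|\langle\chi|u,\Phi\rangle|\ne0\quad\text{whenever }\|u'-u\|_2\le\rho^{-1/2}.\tag{9}$$

The real-linear map $\delta\mapsto\delta-\Phi\bar\delta$ has an inverse of norm at most 2. By (8), the entire function $\langle\!\langle e^{z(v)}\rangle\!\rangle$ is then bounded by $2e$ for $\|v\|_2\le1/2$. Cauchy's estimate, followed by a singular value decomposition of $Y$, gives

$$|\langle\!\langle z(v_1)\cdots z(v_n)\rangle\!\rangle|\le C\prod_j\|v_j\|_2\quad(n\le4),\qquad|\langle\!\langle zYz\rangle\!\rangle|\le C\|Y\|_{\rm tr}.\tag{10}$$

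These constants do not depend on $N$ or on the number of modes. At an exact maximum over $u$, we also have $\langle\!\langle z(v)\rangle\!\rangle=0$.

**Action of the Hamiltonian.** Put $\sigma_u(x)=G\,u(x)\otimes u(x)$. This is a symmetric $3\times3$ matrix, which we also regard as a multiplication operator. The Gross–Pitaevskii energy and its gradient are

$$\mathcal E(u)=\int\bar u\cdot hu+\tfrac12\int(\bar u\otimes\bar u)\cdot\sigma_u\ \ge\ \|u\|_2^2+c\|u\|_4^4,\qquad X=hu+\sigma_u\bar u .$$

Let $y=\Phi z$ and $\mu(x)=\Phi(x,x)$. On $|u,\Phi\rangle$, the operator $\psi$ acts as $\sqrt\rho\,u+y$, and $\psi\otimes\psi$ acts as $(\sqrt\rho\,u+y)^{\otimes2}+\mu$. Hence, exactly,

$$H|u,\Phi\rangle=\Big[\rho\,\mathcal E+\sqrt\rho\,z(X+\Phi\bar X)+\tfrac12z(h_2\Phi+\sigma_u)z+R\Big]|u,\Phi\rangle .\tag{11}$$

The polynomial $R$, listed in Appendix A, vanishes when $\Phi=0$.

We will repeatedly differentiate a maximum that depends on a parameter. In each case the maximum is attained in a compact set and is locally Lipschitz. Almost everywhere, its derivative therefore equals the partial derivative at a maximizing point. Two first consequences are

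$$|\langle\chi|u,\Phi\rangle|\le e^{C\|\Phi\|_{\rm tr}}\|\chi\|_*,\qquad\|e^{-sH}\chi\|_*\le\|\chi\|_*\quad(s\ge0).\tag{12}$$

For the first, differentiate $\ln\max_u|\langle\chi|u,s\Phi\rangle|$ for $0\le s\le1$ and use (10). For the second, (10) and (11) bound the logarithmic derivative by $-\rho\mathcal E+CK^2\|u\|_2^2\le0$.

**Letting the pairs follow the field.** In real time the costly term is $z\sigma_uz$, whose trace norm is of order $K^2L^2$. We absorb it into the motion of $\Phi$. To keep $\|\Phi\|_{\rm op}\le1/2$, we write

$$\Phi(\Gamma)=\Gamma(1+\bar\Gamma\Gamma)^{-1}\tag{13}$$

with $\Gamma$ symmetric and otherwise arbitrary. Let $\zeta=i+\theta$ with $0\le\theta\le1$, and consider the auxiliary flow

$$\dot u-\Phi\dot{\bar u}=-\zeta(X+\Phi\bar X),\qquad\dot\Gamma=-\Gamma-\zeta(h_2\Gamma+\sigma_u).\tag{14}$$

For $\theta=0$ the first equation is the Gross–Pitaevskii equation $\dot u=-iX$. The flow, including its damping term $-\Gamma$, serves only as a comparison for the exact evolution.

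For $\chi\neq0$ and a weight $w$ to be chosen, set

$$f_t(u,\Gamma)=\langle\chi|e^{-\zeta tH}|u,\Phi(\Gamma)\rangle,\qquad M(t)=\max\,e^{-w}|f_t| .$$

The maximum is over a set preserved by the flow. The brackets $\langle\!\langle\cdot\rangle\!\rangle$ and condition (9) now refer to $e^{-\bar\zeta tH}\chi$. By (8), the derivative of $\ln|f_t|$ along the flow is

$$\mathrm{Re}\,\langle\!\langle\sqrt\rho\,z(\dot u-\Phi\dot{\bar u})+\tfrac12z\dot\Phi z\rangle\!\rangle .$$

At a maximizing point this is at most the forward derivative $\dot w$. On the other hand, $\partial_t\ln|f_t|=-\mathrm{Re}\,\zeta\langle\!\langle H\rangle\!\rangle$. When we subtract the two, the terms linear in $z$ cancel, leaving

$$\frac{d\ln M}{dt}\le\dot w-\theta\rho\,\mathcal E+\Big|\langle\!\langle\tfrac12z\big(\dot\Phi+\zeta h_2\Phi+\zeta\sigma_u\big)z+\zeta R\rangle\!\rangle\Big| .$$

If (9) holds at the maximizing point, Appendix A bounds the last term, with the result

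$$\frac{d\ln M}{dt}\le\dot w-\theta\rho\,\mathcal E(u)+C\Delta,\tag{15}$$

$$\Delta=\|(1+|u|^2)\Gamma\|_{\rm tr}+\frac{K^2}{\sqrt\rho}\|u\|_2\|\Gamma\|_{\rm HS}+\theta K^2\|\Gamma\|_{\rm HS}^2 .$$

The initial state is the normalized $N$-atom component of $|u_0,0\rangle$ with $u_0=(0,1,0)$. That component has Poisson weight at least $1/(e\sqrt N)$, so

$$|\langle\chi|e^{-\zeta tH}\Psi_0\rangle|\le2N^{1/4}|f_t(u_0,0)|.\tag{16}$$

**An energy filter.** For a positive integer $J$, define

$$\phi(E)=\sum_{j\ge J/2}\binom Jjx^j(1-x)^{J-j},\qquad x=e^{-E/(8E_i)}.$$

For $E\ge0$ we have $0\le\phi\le1$. Also $x>3/4$ for $E\le2E_i$ and $x<1/4$ for $E\ge12E_i$. Hoeffding's inequality gives

$$1-\phi\le e^{-J/8}\quad(E\le2E_i),\qquad\phi\le e^{-J/8}\quad(E\ge12E_i).\tag{17}$$

The polynomial contains only powers $x^j$ with $j\ge J/2$, and the absolute values of its coefficients sum to at most $3^J$. By (12),

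$$\|e^{sH}\phi(H)\chi\|_*\le3^J\|\chi\|_*\qquad\text{for }0\le s\le J/(16E_i).\tag{18}$$

## IV. Systems of Arbitrary Size

To prove Theorem 1, we show that the error in (15) is on average linear in the energy. A small imaginary part of the time can then compensate for it.

For bounded histories $\sigma(s)$ of symmetric matrix fields, consider the pairs

$$\Gamma=-\zeta\int_0^\infty e^{-s(1+\zeta h_2)}\sigma(s)\,ds,\qquad\eta=\int_0^\infty e^{-s}\|\sigma(s)\|_2^2\,ds .\tag{19}$$

Let $\mathcal R$ be the closure of the set of these pairs. It contains $(0,0)$. It is preserved by (14) together with $\dot\eta=\|\sigma_u\|_2^2-\eta$, because the flow only extends the history. Appendix B proves that on $\mathcal R$

$$\|\Gamma\|_{\rm HS}^2\le CD\eta .\tag{20}$$

The triangle inequality would give $K^2$ in place of $D$. The gain is a Kato smoothing estimate [13]: two fast atoms created at one point separate quickly.

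Suppose that $\theta K\le1$. We have $\|(1+|u|^2)\Gamma\|_{\rm tr}\le\sqrt3K\|1+|u|^2\|_2\|\Gamma\|_{\rm HS}$ and $K^2/\sqrt\rho\le K$. By (20), both $C\Delta$ in (15) and $C\|\Phi\|_{\rm tr}$ in (12) are then controlled:

$$C\Delta\le C_1K(L^2+\mathcal E+D\eta),\qquad C\|\Phi\|_{\rm tr}\le C_1K(L^2+D\eta).$$

Take $w=2C_1DK\eta$, and maximize over all $u$ and all $(\Gamma,\eta)\in\mathcal R$. By (12),

$$e^{-w}|f_t|\le e^{C_1KL^2-w/2}\|e^{-\bar\zeta tH}\chi\|_* .$$

So the maximum is attained, and $M(0)\le e^{C_1KL^2}\|\chi\|_*$. Condition (9) holds because $w$ does not depend on $u$.

Since $\|\sigma_u\|_2^2\le C\mathcal E$, the positive terms in (15) proportional to $\mathcal E$ add up to at most $C_2DK\mathcal E$. We choose

$$\theta=C_2DK/\rho,$$

which satisfies $\theta K\le1$ when $C_0\ge C_2$. The terms proportional to $\eta$ have a nonpositive sum. Hence $d\ln M/dt\le C_1KL^2$, and (16) gives

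$$|\langle\chi|e^{-\theta tH}\Psi_t\rangle|\le2N^{1/4}e^{C_1KL^2(1+t)}\|\chi\|_* .\tag{21}$$

It remains to remove $e^{-\theta tH}$. Let $J=\lceil16E_i\theta t+8\ln N\rceil$ and apply (21) to $e^{\theta tH}\phi(H)\chi$. By (18), $|\langle\chi|\phi(H)\Psi_t\rangle|$ is at most $3^J$ times the right side of (21). By (2) and (17), $\|\phi(H)\Psi_t-\Psi_t\|\le CN^{-1/2}$. Since $E_i\theta\le CDKL^2$, this proves (6) with $B=C[DKL^2(1+t)+\ln N]$, and hence Theorem 1.

## V. Systems of Fixed Size

The argument above allows the source $\sigma_u$ to vary arbitrarily in time. A field of bounded energy in fact emits mostly virtual pairs, which follow it adiabatically. We subtract them by a normal form [14].

Set $\theta=0$ and fix $L$. The sign $\lesssim$ hides factors $\rho^{o(1)}$, including powers of $D$ and $\ln K$ and constants that depend on $L$. Let $\|u\|_h=\|h^{1/2}u\|_2$ and $\|\Gamma\|_h=\|h_2^{1/2}\Gamma\|_{\rm HS}$. Let $V=G\,\delta(x-x')$ be the two-atom interaction, so that $V(u\otimes u)=\sigma_u$. Define

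$$Z=-i\int_0^\infty e^{-s}e^{-ish_2}Ve^{ish_2}\,ds,\qquad\text{so that}\qquad Z+i[h_2,Z]=-iV.\tag{22}$$

Appendix B shows that

$$\|Z\Gamma\|_h\lesssim\|\Gamma\|_h,\quad\|\Gamma\|_{\rm tr}\lesssim\|\Gamma\|_h,\quad\|u\|_\infty\lesssim\|u\|_h,\quad\|\sigma_u\bar u\|_h\lesssim\|u\|_h^3.\tag{23}$$

We maximize over all $(u,\Gamma)$ with the weight

$$w=\kappa\|\Gamma_1\|_h,\qquad\Gamma_1=\Gamma-Z(u\otimes u),\qquad\kappa=\rho^{-\epsilon/2}\Lambda .$$

By (14) and (22), the source cancels from the equation for $\Gamma_1$:

$$\dot\Gamma_1=-(1+ih_2)\Gamma_1+iZ(\sigma_u\bar u\otimes u+u\otimes\sigma_u\bar u).\tag{24}$$

Put $r_0^2=4+96E_i/\rho\le CL^2$. For large $\rho$, Eq. (23) gives, for all $(u,\Gamma)$,

$$C\|\Phi\|_{\rm tr}\le\tfrac\kappa2\|\Gamma\|_h\le\tfrac w2+\Lambda\|u\|_h^2/r_0^2.\tag{25}$$

**Fields of high energy.** Let $P=\mathbb 1(H\le12E_i)$ and $\beta=3\rho^{-\epsilon}K^{-2}$. Appendix C proves that

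$$\big\|P|u,\Phi\rangle\big\|\le\exp\big(24\beta E_i-\tfrac12\beta\rho\|u\|_h^2+\|\Phi\|_{\rm tr}\big).\tag{26}$$

Suppose first that $P\chi=\chi$. Since $\Lambda\le2\rho^{1/5}\le\beta\rho/4$, Eqs. (25) and (26) give

$$e^{-w}|f_t|\le\|\chi\|\exp\big(24\beta E_i-\tfrac14\beta\rho\|u\|_h^2-\tfrac w2\big).$$

Thus the maximum is attained. If $M(t)>e^{-\beta\rho}\|\chi\|$, every maximizing point has $\|u\|_h\le r_0$.

**Fields of low energy.** At such a point, a displacement $\|u'-u\|_2\le\rho^{-1/2}$ changes $w$ by an amount $\lesssim\kappa K/\sqrt\rho\le2\rho^{-1/20}$. So (9) holds. By (23) and (24), for large $\rho$,

$$C\Delta\le\kappa\|\Gamma\|_h\le w+\Lambda/2,\qquad\dot w\le-w+\Lambda/2 .$$

Equation (15) then gives $d\ln M/dt\le\Lambda$.

By (12) and (25), $M(0)\le\max\{e^\Lambda\|\chi\|_*,\,e^{-\beta\rho}\|\chi\|\}$. Also $w(u_0,0)\le\Lambda$. Put $b=3\Lambda(1+t)$. Since $\Lambda\gg\ln N$, Eq. (16) yields

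$$|\langle\chi|\Psi_t\rangle|\le N^{-1}e^{b}\big(\|\chi\|_*+e^{-\beta\rho}\|\chi\|\big)\qquad\text{if }P\chi=\chi.\tag{27}$$

For general $\chi$, take $J=\lceil8b\rceil$ and $\chi'=P\phi(H)\chi$. By (2), (17) and (18),

$$|\langle\chi-\chi'|\Psi_t\rangle|\le CN^{-1/2}\|\chi\|,\qquad\|\chi'\|_*\le3^J\|\chi\|_*+e^{-b}\|\chi\| .$$

The time restriction in (5) says that $b\le\beta\rho$. Applying (27) to $\chi'$ proves (6) with $B\le Cb$, and hence Theorem 2.

## VI. The Thermalization Time

We now compare with equilibrium. Consider the uniform mixture of all $N$-atom eigenstates with $F_z=0$, zero total momentum and energy at most $E_i$. Appendix D shows that, for large $K$, its entropy satisfies

$$S_{\rm eq}\ge cL^2\min\{K^2,\sqrt\rho\}.\tag{28}$$

This agrees with the temperature $T\propto\sqrt\rho$ found in [2], for which the thermal wave number is of order $\rho^{1/4}$.

By subadditivity and translation invariance, half of the box carries entropy at least $S_{\rm eq}/2$ in this ensemble. The same holds for stripes or a checkerboard of any period, where no large transport distance delays entanglement. Likewise, some Zeeman component carries at least $S_{\rm eq}/3$.

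We therefore define $t_{\rm th}$ as the first time at which *any* set of modes reaches $S_A=S_{\rm eq}/4$. Reaching this value is necessary for thermalization. Another fixed fraction would only change the constants.

Let $\rho$ be large and $K^2\ge C\ln\rho$, so that the term $\ln N$ in (4) is a small fraction of (28). Theorem 1 gives, for every $L$,

$$1+t_{\rm th}\ \ge\ \frac cD\min\left\{\frac{\xi_s}{\ell},\ \sqrt{n_0\ell^2}\right\}.\tag{29}$$

In the thermodynamic limit $D$ is bounded. The two quantities in the minimum are precisely those that BPV require to be large. For fixed $L$ and $K\le\rho^{3/10}$, Theorem 2 gives, for every $\epsilon>0$ and sufficiently large $\rho$,

$$1+t_{\rm th}\ \ge\ \rho^{-\epsilon}\min\{K^2,\ \rho^{3/2}/K^4\}.\tag{30}$$

A natural cutoff is $K\simeq\rho^{1/4}\ln\rho$, for which the cutoff energy exceeds $T$ by a factor of order $\ln^2\rho$. Restoring units,

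$$t_{\rm th}\ge c\,\frac{\hbar}{q_0}\,\frac{(n_0\xi_s^2)^{1/4}}{\ln(n_0\xi_s^2)}\quad(\text{every }L\ge K),\qquad t_{\rm th}\ge\frac{\hbar}{q_0}\,(n_0\xi_s^2)^{1/2-\epsilon}\quad(L\text{ fixed}).$$

To summarize, the exact quantum state remains nonthermal for a time that grows as a power of $n_0\xi_s^2$, far beyond the logarithmic time at which Bogoliubov theory predicts saturation. This holds for every final Zeeman energy $0\le q<1$.

The results have several limits. They are scaling bounds with unoptimized constants, and give no lifetime in seconds. They concern the entropy and do not determine the spin correlation function. They weaken when the grid is much finer than the thermal wavelength. We have not shown that the exponents are optimal, and the exponent $1/2$ remains open in the thermodynamic limit.

## Appendix A: Error terms in the short time step

Up to numerical factors and contraction with $G$, the polynomial $R$ in (11) is the integral of

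$$\bar uz\,uy,\qquad\bar u^2(y^2+\mu),\qquad\rho^{-1/2}\big[z^2uy+\bar uz(y^2+\mu)\big],\qquad\rho^{-1}z^2(y^2+\mu).$$

The first two groups consist of quadratic forms in $z$ and the constant $\mathrm{Tr}\,\bar\sigma_u\Phi$. By (10), they contribute at most $C\||u|^2\Phi\|_{\rm tr}$.

For the other groups, let $\gamma(x)=\|\Phi(x,\cdot)\|_2$. Components of $z(x)$ and $y(x)$ have the form $z(v)$, with $\|v\|_2=K$ and $\|v\|_2\le\gamma(x)$ respectively. Moreover,

$$\gamma\le CK,\qquad|\mu|\le CK\gamma,\qquad\int\gamma^2=\|\Phi\|_{\rm HS}^2\le\|\Phi\|_{\rm tr},\qquad\int|\mu|\le C\|\Phi\|_{\rm tr}.$$

By (10), the third group contributes at most

$$CK^2\rho^{-1/2}\int|u|\gamma\le CK^2\rho^{-1/2}\|u\|_2\|\Phi\|_{\rm HS}.$$

The fourth contributes at most $CK^2\rho^{-1}\|\Phi\|_{\rm tr}\le C\|\Phi\|_{\rm tr}$. Since $\Phi$ is $\Gamma$ times a contraction, $|\langle\!\langle R\rangle\!\rangle|\le C\Delta$.

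Next let $\Sigma=(1+\Gamma\bar\Gamma)^{-1}$, so that $\Phi=\Sigma\Gamma=\Gamma\Sigma^{\mathsf T}$ and $1-\Sigma^{\mathsf T}=\bar\Gamma\Phi$. The derivative of (13) in the direction $Y$ is

$$\Phi'[Y]=\Sigma Y\Sigma^{\mathsf T}-\Phi\bar Y\Phi .$$

Substitution gives

$$\Phi'[ih_2\Gamma]=ih_2\Phi,$$

$$\Phi'[h_2\Gamma]-h_2\Phi=-2(1-\Sigma)h\Phi-2\Phi h(1-\Sigma^{\mathsf T}),$$

$$\Phi'[Y]-Y=-(1-\Sigma)Y\Sigma^{\mathsf T}-Y(1-\Sigma^{\mathsf T})-\Phi\bar Y\Phi .$$

Since $\|1-\Sigma\|_{\rm HS}\le\|\Gamma\|_{\rm HS}$, the second line has trace norm at most $CK^2\|\Gamma\|_{\rm HS}^2$. For $Y=\zeta\sigma_u$, each term of the third line has trace norm at most $C\||u|^2\Gamma\|_{\rm tr}$; transpose the first term to see this. Finally, $\|\Phi'[\Gamma]\|_{\rm tr}\le2\|\Gamma\|_{\rm tr}$. With $\dot\Gamma$ from (14), these bounds add up to

$$\|\dot\Phi+\zeta h_2\Phi+\zeta\sigma_u\|_{\rm tr}\le C\Delta .$$

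Together with (10), this proves (15).

## Appendix B: Two-atom estimates

**Counting.** At fixed total momentum modulo the reciprocal lattice, $k+k'$ takes at most four values. For each of them, the pair is determined by $n=L(k-k')/2\pi\in\mathbb Z^2$, where $|n|^2\le2K^2L^2$. Its kinetic energy is $|k+k'|^2/4+\pi^2|n|^2/L^2$. A unit energy interval thus confines $|n|^2$ to an interval of length $L^2/\pi^2$.

Comparison with the area of the annulus gives at most $C(L^2+KL)$ points. An integer $j\ge1$ is a sum of two squares in at most $C_\epsilon j^\epsilon$ ways, so there are also at most $C_\epsilon L^2(KL)^{2\epsilon}$ points. Using the first count for $L\ge K$ and the second for $L<K$ proves (3).

**Smoothing.** Fix the spins and the total momentum $\mathbf p$, and let $\hat\sigma(\mathbf p,s)$ be the orthonormal Fourier coefficient of $\sigma(s)$. The coefficient of $\Gamma$ in (19) on a pair state of energy $E$ is $-\zeta g(E)/L$, where

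$$g(E)=\int_0^\infty e^{-\zeta sE}e^{-s}\hat\sigma(\mathbf p,s)\,ds .$$

On a unit interval $I$, we have $\sup_I|g|^2\le\int_I(2|g|^2+|g'|^2)$. The squared coefficients therefore sum to at most $CD\int_0^\infty(|g|^2+|g'|^2)\,dE$.

The kernel $e^{-\zeta sE}$ defines an operator of norm at most $\sqrt{2\pi}$ on $L^2(0,\infty)$. Indeed, the Mellin transform on the line $1/2+i\nu$ turns it into a reflection times a multiplier of squared modulus

$$\frac{\pi\,e^{2\nu\arg\zeta}}{|\zeta|\cosh\pi\nu}\le2\pi .$$

The sum is thus at most

$$CD\int_0^\infty(1+s^2)e^{-2s}|\hat\sigma|^2\,ds\le CD\int_0^\infty e^{-s}|\hat\sigma|^2\,ds .$$

Summing over $\mathbf p$ and the spins proves (20).

**Normal form.** Label the pair states of one total momentum by $a$, with energies $E_a\in[2,CK^2]$. For every real $E$, the definition of $D$ gives

$$L^{-2}\sum_a\frac1{1+|E_a-E|}\le CD\ln K.\tag{B1}$$

The entries of $V$ are at most $C/L^2$, so $|Z_{aa'}|\le CL^{-2}/(1+|E_a-E_{a'}|)$. The entries of $h_2^{1/2}Zh_2^{-1/2}$ are therefore at most

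$$\frac C{L^2}\left[\frac1{1+|E_a-E_{a'}|}+\frac1{\sqrt{E_{a'}(1+|E_a-E_{a'}|)}}\right].$$

By (B1), both matrices have norm at most $CD\ln K$. For the first use the Schur test, and for the second the Hilbert–Schmidt norm. This is the first estimate in (23).

The next two estimates follow from the Cauchy–Schwarz inequality and $\mathrm{Tr}\,h^{-1}\le CL^2\ln K$. Finally, $\|\cdot\|_h$ is equivalent, uniformly in $K$, to the $H^1$ norm built from nearest-neighbor differences. The product rule then gives $\|\sigma_u\bar u\|_h\le C\|u\|_\infty^2\|u\|_h$.

## Appendix C: Suppression of fields of high energy

We first show that, in the $N$-atom space,

$$\|e^{\beta H_0}P\|\le e^{24\beta E_i}.\tag{C1}$$

Related bounds for spin systems appear in [15].

For $0\le s\le\beta$, the entries of $e^{sh_2}Ve^{-sh_2}-V$ are at most $C\beta K^2/L^2$. By (B1), the quadratic form of this operator is bounded in modulus by $C\beta K^2D(\ln K)\,h_2$. The interaction is $\rho^{-1}\sum_{i<j}V_{ij}\ge0$, and $\sum_{i<j}(h_i+h_j)=(N-1)H_0$. Since $\beta K^2L^2D\ln K\to0$, it follows that

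$$\mathrm{Re}\,\big(e^{sH_0}He^{-sH_0}\big)\ge H_0/2 .$$

Let $\varphi$ be a unit vector in the range of $P$ that maximizes the norm of $\varphi_s=e^{sH_0}\varphi$. The vector $H\varphi$ lies in the same range and has norm at most $12E_i$. Hence

$$\tfrac12\langle\varphi_s|H_0|\varphi_s\rangle\le\mathrm{Re}\,\langle\varphi_s|e^{sH_0}H\varphi\rangle\le12E_i\|\varphi_s\|^2 .$$

Thus $\frac d{ds}\ln\|e^{sH_0}P\|\le24E_i$, which proves (C1).

Now let $O=e^{-\beta h}$. The vector $e^{-\beta H_0}|u,\Phi\rangle$ is a multiple of some $|u',\tilde\Phi\rangle$ with $\tilde\Phi=O\Phi O$. The latter state has largest coherent-state overlap 1, and its norm is $\det(1-\tilde\Phi^\dagger\tilde\Phi)^{-1/4}\le e^{\|\Phi\|_{\rm tr}}$. It therefore suffices to bound coherent-state overlaps. With $v'=Ov$,

$$\ln|\langle v,0|e^{-\beta H_0}|u,\Phi\rangle|\le-\tfrac\rho2\big(\|v\|_2^2-\|v'\|_2^2\big)-\tfrac\rho4\|v'-u\|_2^2 .$$

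Since $e^{2\beta h}-1\ge2\beta h$ and $\beta h\le1/4$, the right side is at most

$$-\beta\rho\big(\|v'\|_h^2+\|v'-u\|_h^2\big)\le-\tfrac12\beta\rho\|u\|_h^2 .$$

Combining this with (C1) proves (26).

## Appendix D: Entropy of the equilibrium state

Let $j=\lfloor cL^2\min\{K^2,\sqrt\rho\}\rfloor$ with $c$ small. Choose $2j$ pairs of distinct momenta $\pm k$ with $k^2\le Cj/L^2$. Occupy any $j$ of these pairs with one $m=0$ atom per mode. This gives $\binom{2j}j\ge2^j$ orthogonal choices.

Put the other $N'=N-2j$ atoms at $k=0$, in the equal superposition of the Zeeman number states $|n,N'-2n,n\rangle$. Let $n$ run over $\lceil\sqrt N\rceil$ consecutive values starting at $\lfloor sN'/2\rfloor$, with $s=(1-q)/2$. All the resulting states have $F_z=0$ and zero momentum.

Up to $O(1)$, the spin-dependent energy of the $k=0$ atoms is the expectation of

$$q(N_++N_-)-\frac1{2N}\Big[N_0(N_++N_-)+\big(a_+^\dagger a_-^\dagger a_0^2+\text{h.c.}\big)\Big].$$

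This equals $N[qs-s(1-s)]+O(j+\sqrt N)$, and $qs-s(1-s)=-(1-q)^2/4$. The excited modes have definite occupations, so they add only kinetic, direct and exchange energy. Each trial state thus satisfies

$$\langle H\rangle\le E_i-\tfrac14(1-q)^2N+C\big(j^2/L^2+j+\sqrt N\big)\le E_i-c'N .$$

Since $H\ge0$ and $E_i\le CN$, Markov's inequality shows that each trial state has weight at least $c''>0$ on energies $H\le E_i$. The number of eigenstates in the ensemble is therefore at least $c''2^j$, which proves (28).
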